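\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\OU}{\overline{U}}
\newcommand{\OW}{\overline{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\begin{document}
\title{Exact rates of infinite-time aggregation in a chemotaxis model with indirect signal production}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine how fast solutions of the no-flux problem for
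\[
 u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad 0=\Delta v-\mu(t)+w,\qquad \tau w_t+\delta w=u
\]
can grow in a smooth bounded planar domain. An ordinary differential system assigns to each mass $m>8\pi\delta$ an exponent $\alpha(m)$ and a profile $F_m$.
\begin{itemize}
\item In a disk with $\delta>0$, radial solutions of mass $m\le 8\pi\delta$ are bounded. For $m>8\pi\delta$, \emph{every} unbounded radial solution concentrates its entire mass with profile $F_m$, and $e^{-\alpha(m)t}\|u(\cdot,t)\|_{L^\infty}$ has a finite positive limit.
\item In any domain, and without symmetry, all solutions of mass $m>4\pi\delta$ satisfy $\|u(\cdot,t)\|_{L^\infty}\le Ce^{\alpha(2m)t}$. This rate is attained at every boundary point.
\item For $m=4\pi\delta$ the bound is $C(1+t)^2$, and in a disk this rate is attained too.
\end{itemize}
{\bf Key words:} chemotaxis, grow-up rate, self-similar profile, critical mass\\
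{\bf AMS Classification:} 35B44, 35B40 (primary); 35B51, 35Q92, 92C17 (secondary)
\end{abstract}

\section{Introduction}
{\bf The model.}\quad
Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary, and let $\tau>0$ and $\delta\ge0$. We consider
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 u_t=\Delta u-\nabla\cdot(u\nabla v), & x\in\Omega,\ t>0,\\
 0=\Delta v-\mu(t)+w, & x\in\Omega,\ t>0,\\
 \tau w_t+\delta w=u, & x\in\Omega,\ t>0,\\
 \partial_\nu u=\partial_\nu v=0, & x\in\partial\Omega,\ t>0,\\
 u(x,0)=u_0(x),\quad w(x,0)=w_0(x), & x\in\Omega,
 \end{array}\right.
\end{equation}
where $\mu(t)$ is the mean of $w(\cdot,t)$ and $\io v=0$. Tao and Winkler \cite{TW} derived this system from a model for the mountain pine beetle \cite{STP}: flying beetles $u$ follow a pheromone $v$ that is emitted by nesting beetles $w$.

Throughout, $u_0\in C^0(\overline\Omega)$ and $w_0\in C^1(\overline\Omega)$ are nonnegative and $m:=\io u_0>0$. Then (\ref{0}) has a unique global classical solution, and $\io u\equiv m$. This is \cite[Proposition 1.1]{TW}, whose proof does not depend on the shape of $\Omega$.

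\medskip\noindent
{\bf Critical masses and unbounded solutions.}\quad
For radial solutions in the unit disk $B_1$, it is proved in \cite{TW} that $m<8\pi\delta$ implies boundedness, while for $m>8\pi\delta$ certain concentrated data lead to growth at least like $e^{\alpha t}$ with some small $\alpha>0$. For $\delta=\tau=1$, Mao and Li \cite{ML} showed that suitable data of mass $m\ge32\pi$ collapse to a Dirac measure carrying the whole mass. For a variant with a parabolic signal equation, Soga \cite{So} proved that unbounded radial solutions develop an atom of mass at least $8\pi$ along a sequence of times.

Without symmetry the threshold is $4\pi$ when $\delta=1$. Lauren\c{c}ot \cite{La} found this by means of a Lyapunov functional, and J.~Li and Y.~Li \cite{LL} recently obtained unbounded solutions of (\ref{0}) for every $m>4\pi$. They also treat the critical mass on two closed surfaces: solutions are bounded on the round sphere, whereas a special metric admits a solution growing at least linearly. The Cauchy problem is studied in \cite{XY}, and quasilinear versions in higher dimensions in \cite{FLT,LW1,LW2}.

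For direct signal production, the radial dynamics in $\R^2$ are classified in \cite{BC}, and infinite-time blow-up at mass $4\pi$ in a disk is obtained in \cite{CS}. For (\ref{0}), as far as we know, neither the growth rate nor the profile of any unbounded solution has been identified.

\medskip\noindent
{\bf Main results.}\quad
Both are determined by the problem
\begin{equation}\label{prof}
\begin{gathered}
 2\zeta\Phi''+\Psi\Phi'=0,\qquad \tau\alpha\zeta\Psi'+\delta\Psi=\Phi\qquad(\zeta\ge0),\\
 \Phi(0)=\Psi(0)=0,\qquad \Phi'(0)=1,\qquad \Phi(\infty)=\frac m{2\pi}.
\end{gathered}
\end{equation}

\begin{prop}\label{P}
For each $m>8\pi\delta$ there is exactly one $\alpha=\alpha(m)>0$ for which (\ref{prof}) has a smooth solution, and this solution is unique. The function $\alpha$ is continuous and strictly increasing, tends to $0$ as $m\searrow8\pi\delta$, and satisfies
\[
 \frac{m-8\pi\delta}{8\pi\tau}\le\alpha(m)\le\frac{m-4\pi\delta}{4\pi\tau}.
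\]
\end{prop}

We set $F_m(y):=2\Phi'(|y|^2)$ and $Q_m(y):=2\Psi'(|y|^2)$, so that $\int_{\R^2}F_m=m$. Our first theorem covers the critical radial mass and describes every unbounded radial solution when $\delta>0$.

\begin{theo}\label{T1}
Let $\Omega=B_1$, and consider radially symmetric solutions of (\ref{0}).
\begin{enumerate}
\item[(i)] If $\delta>0$ and $m\le8\pi\delta$, then $u$ is bounded.
\item[(ii)] If $\delta>0$ and $m>8\pi\delta$, then unbounded solutions exist. For each of them there is $\ell_0>0$ such that, with $\ell(t):=\ell_0e^{-\alpha(m)t/2}$,
\begin{equation}\label{asy}
 \sup_{x\in\Omega}\Big\{\big|\ell^2u(x,t)-F_m(x/\ell)\big|+\big|\ell^2w(x,t)-Q_m(x/\ell)\big|\Big\}\to0\qquad\mbox{as }t\to\infty.
\end{equation}
In particular, $e^{-\alpha(m)t}\|u(\cdot,t)\|_{L^\infty(\Omega)}\to2\ell_0^{-2}$, and the whole mass concentrates at the origin.
\item[(iii)] If $\delta=0$, then (\ref{asy}) holds with some $\ell_0>0$ whenever $u_0$ and $w_0$ are not both constant and
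\begin{equation}\label{cen}
 \int_{B_r}u_0\ge r^2\int_{B_1}u_0,\qquad \int_{B_r}w_0\ge r^2\int_{B_1}w_0\qquad\mbox{for all }r\in(0,1).
\end{equation}
\end{enumerate}
\end{theo}

All radially nonincreasing data satisfy (\ref{cen}). Some condition is needed when $\delta=0$, because the reverse inequalities drive the mass to the boundary circle (see the remark after Lemma \ref{Lzero}).

We next drop all assumptions on symmetry and on the shape of the domain.

\begin{theo}\label{T2}
For every solution of (\ref{0}) there is $C>0$ such that for all $t\ge0$,
\[
 \|u(\cdot,t)\|_{L^\infty(\Omega)}\le
 \begin{cases} C&\mbox{if }m<4\pi\delta,\\ C(1+t)^2&\mbox{if }m=4\pi\delta,\\ Ce^{\alpha(2m)t}&\mbox{if }m>4\pi\delta.\end{cases}
\]
\end{theo}

The first case is included for completeness (cf.~\cite{La}). The other two bounds cannot be improved.

\begin{theo}\label{T3}
(i) For every $\Omega$, every $m>4\pi\delta$ and every $x_0\in\partial\Omega$ there are a solution of mass $m$ and $\ell_0>0$ such that, with $\ell(t):=\ell_0e^{-\alpha(2m)t/2}$,
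\[
 \sup_{x\in\Omega}\big|\ell^2u(x,t)-F_{2m}((x-x_0)/\ell)\big|\to0\qquad\mbox{as }t\to\infty.
\]
(ii) If $\Omega=B_1$ and $m=4\pi\delta>0$, there are a solution of mass $m$ and $c>0$ such that $\|u(\cdot,t)\|_{L^\infty(\Omega)}\ge c(1+t)^2$ for all $t\ge0$.
\end{theo}

In a disk, the largest possible growth rate is thus known for every mass, with and without radial symmetry. We do not classify all nonradial unbounded solutions, and we prove optimality of the quadratic bound only in the disk.

\medskip\noindent
{\bf Ideas of the proofs.}\quad
An aggregate of width $\ell$ equilibrates in time $\ell^2$, while $w$ changes in time of order one. Hence $u$ stays close to $me^v/\io e^v$ (Section \ref{Srel}). The resulting reduced dynamics are invariant under dilations, and (\ref{prof}) describes their travelling waves in the variable $\ln|x|$.

We perturb these waves into super- and subsolutions with a convergent phase shift, following the idea of Fife and McLeod \cite{FM}. In the radial case they are used with the comparison principle of \cite{TW}. For Theorem \ref{T2} they are combined with rearrangements, a method used for chemotaxis in \cite{DN} and, on the sphere, for the present system in \cite{LL}. Theorem \ref{T3}(i) rests on a finite-dimensional shooting argument as in \cite{MZ}. Part (ii) uses the Lyapunov functional of \cite{La} and a gradient inequality near a concentrating bubble, in the spirit of \cite{MRS}.

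We write $\|\cdot\|_p$ for $L^p$ norms and $c,C$ for positive constants that may change from line to line. We often use the formula
\begin{equation}\label{w}
 w(\cdot,t)=e^{-\delta t/\tau}w_0+\frac1\tau\int_0^te^{-\delta(t-s)/\tau}u(\cdot,s)\,ds.
\end{equation}

\section{The profile. Proof of Proposition \ref{P}}

\begin{proof}[Proof of Proposition \ref{P}]
Let $a:=\tau\alpha>0$. Without the condition at infinity, (\ref{prof}) is equivalent to $\Phi(0)=0$ and
\begin{equation}\label{int}
 \Phi'(\zeta)=\exp\Big(-\int_0^\zeta\frac{\Psi(\sigma)}{2\sigma}\,d\sigma\Big),\qquad
 \Psi(\zeta)=\frac1\tau\int_0^\infty e^{-\delta s/\tau}\Phi(e^{-\alpha s}\zeta)\,ds.
\end{equation}
This is a fixed point equation for $\Phi'\in C^0([0,\infty);[0,1])$, with Lipschitz constant at most $\frac1{2aN}$ in the norm $\sup e^{-N\zeta}|\Phi'|$. So it has a unique solution, which is smooth and depends continuously on $a$, locally uniformly in $\zeta$. Both $\Phi'$ and $\Psi'$ are positive and decreasing, and $\Psi'(0)=\frac1{a+\delta}$. Hence
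\begin{equation}\label{sand}
 \delta\Psi<\Phi\le(a+\delta)\Psi\qquad\mbox{for }\zeta>0.
\end{equation}
If $\Psi\le2$ everywhere, then $\Phi'\ge c/\zeta$ for $\zeta\ge1$, contradicting (\ref{sand}). Thus $\Psi(\infty)>2$, and $\Phi'$ has an integrable majorant, locally uniformly in $a$. So $M(a):=\Phi(\infty)$ is finite and continuous, and $\zeta\Phi'\to0$ at infinity.

Integrating $(2\zeta\Phi')'=(2-\Psi)\Phi'$ gives $\int_0^\infty\Psi\Phi'=2M(a)$, whence $4\delta<M(a)\le4(a+\delta)$ by (\ref{sand}). Also $\Phi'\ge e^{-\zeta/(2(a+\delta))}$, so $M(a)\ge2(a+\delta)$.

It remains to show that $M(a)$ increases strictly. Regard $P:=\zeta\Phi'$ and $\psi:=\Psi$ as functions of $\phi:=\Phi\in(0,M(a))$. Then
\[
 P'=1-\tfrac12\psi,\qquad aP\psi'=\phi-\delta\psi>0,
\]
and $P$ vanishes at both ends. Let $a_1<a_2$. Near $\phi=0$ we have $\psi_1>\psi_2$, and $P_2-P_1$ is positive and increasing as long as this persists. At a first zero of $\psi_1-\psi_2$ we would get $\psi_1'>\psi_2'$, which is impossible. So $P_2-P_1$ is positive and increasing on the common interval of definition, and this forces $M(a_1)<M(a_2)$.
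\end{proof}

From now on $(\alpha,\Phi,\Psi)$ denotes the profile with $\Phi(\infty)=M$, where $M$ is specified in each section, and $F,Q$ are the associated densities. If $M>4\delta$, then $\Psi(\infty)=M/\delta\in(4,\infty]$ by (\ref{int}). If $M=4\delta>0$, we use the explicit solution $\alpha=0$, $\Phi=\delta\Psi=\frac{4\delta\zeta}{4\delta+\zeta}$. In both cases $\Phi$ is comparable to $\min\{\zeta,1\}$, and
\begin{equation}\label{tail}
 \Psi'\le\frac C{1+\zeta},\qquad \Phi'\le\frac C{(1+\zeta)^{1+p}},\qquad \zeta\Phi'\ge c\min\{\Phi,M-\Phi\}.
\end{equation}
Here $p=1$ if $M=4\delta$, and $p$ is some number in $(1,\frac32)$ otherwise. The last inequality holds because $\zeta^{3/2}\Phi'$ decreases where $\Psi\ge3$, so that $M-\Phi\le2\zeta\Phi'$ there.

\section{Upper bounds. Proof of Theorem \ref{T2}}
\subsection{A family of supersolutions}

The parameter $N$ in the next lemma will account for the curvature of $\partial\Omega$. Let $h(\zeta):=\int_0^\zeta(1+\sigma)^{-1/4}d\sigma$ and $k:=\zeta h'$.

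\begin{lem}\label{Lsup}
Let $M>0$, $M\ge4\delta$ and $N\ge0$. There are $b,D,\Lambda,q_*>0$ with the following property. Let $q'=-\frac12(\alpha+Dq)q$ with $0<q(0)\le q_*$, put $\lambda:=(q/\Lambda)^2$ and $\zeta:=\xi/\lambda(t)$, and define
\[
 \OU(\xi,t):=(1+bq)\int_0^\zeta\Phi'e^{-qh},\qquad \OW(\xi,t):=\Psi(\zeta)+qk(\zeta).
\]
Then $\OU\ge(1+q)\Phi(\zeta)$ and $\tau\OW_t+\delta\OW\ge\OU$. Wherever $0<\OU\le M$, we have $1+\zeta\le C/q$ and
\begin{equation}\label{sup}
 \OU_t>4\xi(1-N\sqrt\xi)\OU_{\xi\xi}+2\OW\,\OU_\xi.
\end{equation}
\end{lem}

\begin{proof}
By (\ref{tail}), $\int_0^\zeta\Phi'h\le c_1\Phi(\zeta)$ for some $c_1$. With $b:=c_1+2$ and $q_*$ small we obtain $(1+q)\Phi\le\OU\le(1+bq)\Phi$. Since $\zeta_t=(\alpha+Dq)\zeta$ and $\zeta k'\ge\frac34k$,
\[
 \tau\OW_t+\delta\OW\ge\Phi+q\big\{\tau D\zeta\Psi'+(\tfrac14\tau\alpha+\delta)k\big\}.
\]
As $k(\infty)=\infty$ and $\Psi'>0$, the expression in braces is at least $b\Phi$ if $D$ is large.

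Now let $0<\OU\le M$. Then $q\Phi\le M-\Phi\le C/(1+\zeta)$. Hence $1+\zeta\le C/q$, and $\zeta\Phi'\ge cq\Phi$ by (\ref{tail}). For $\Lambda\ge1$ and small $q_*$ it follows that $qh\le1$ and $N\sqrt\xi\le\frac14$. We have $4\xi\OU_{\xi\xi}=-(2\Psi+4qk)\OU_\xi$ and $\sqrt\xi\,\Psi\le C\Lambda^{-1}qk$. For large $\Lambda$, the right side of (\ref{sup}) is therefore at most
\begin{equation}\label{sup2}
 (2N\sqrt\xi\,\Psi-qk)\OU_\xi\le-\tfrac12qk\OU_\xi\le-\frac{cq}\lambda(1+\zeta)^{-1/4}\zeta\Phi'\le-cq^{1/4}\Phi.
\end{equation}
On the other hand $\OU_t\ge bq'\Phi\ge-Cq\Phi$. Decreasing $q_*$ gives (\ref{sup}).
\end{proof}

\subsection{Comparison of rearrangements}

We treat general and radial solutions together. Let $\vartheta:=\pi$ in general, and $\vartheta:=2\pi$ for radial solutions in $B_1$. There is $N\ge0$ such that for small $\xi$, every set $E\subset\Omega$ (radial in the second case) with $|E|=\vartheta\xi/2$ has relative perimeter satisfying
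\begin{equation}\label{iso}
 {\rm Per}(E;\Omega)^2\ge\vartheta^2\xi(1-N\sqrt\xi).
\end{equation}
For radial sets this is elementary, with $N=0$. In general it holds because the least relative perimeter of sets of area $s$ is $\sqrt{2\pi s}\,(1+O(\sqrt s))$ as $s\to0$ \cite{Fa}.

\begin{lem}\label{Lup}
Let $M:=m/\vartheta$. Then $\|u(\cdot,t)\|_\infty+\|w(\cdot,t)\|_\infty$ is bounded by $C$ if $M<4\delta$, by $C(1+t)^2$ if $M=4\delta$, and by $Ce^{\alpha t}$ if $M>4\delta$.
\end{lem}

\begin{proof}
For $0\le f\in C^0(\overline\Omega)$ let
\[
 f^\#(\xi):=\frac1\vartheta\max\Big\{\int_Ef:\ |E|=\frac{\vartheta\xi}2\Big\},\qquad 0\le\xi\le\frac{2|\Omega|}\vartheta.
\]
This function is concave and $C^1$, since $2f^\#_\xi$ is the decreasing rearrangement of $f$ evaluated at $\vartheta\xi/2$.

Let first $M\ge4\delta$, and take $\OU,\OW$ from Lemma \ref{Lsup}. We have $\OW\ge cq^{-1/2}\xi$, and $\OU\ge cq^{-1}\xi$ where $\OU\le M$. So $u_0^\#\le\OU(\cdot,0)$ and $w_0^\#\le\OW(\cdot,0)$ if $q(0)$ is small.

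Fix $T,\eps>0$, and $L>0$ with $\tau L^2>2\sup_{t\le T}\OU_\xi$. Suppose that $u^\#$ reaches $\OU+\eps e^{Lt}$ for the first time at $(\xi,t)$ with $t\le T$. Then $\xi,t>0$ and $\OU<M$ there, so $\xi\le Cq$ is small. By (\ref{w}), at this point
\begin{equation}\label{wsh}
 w^\#\le\OW+\frac{\eps e^{Lt}}{\tau L}.
\end{equation}
Put $z:=2u^\#_\xi=2\OU_\xi$. Since $\OU_{\xi\xi}<0$, the function $u^\#$ is not affine on either side of $\xi$. So $\{u=z\}$ is a null set, $E:=\{u>z\}$ is maximizing, and
\begin{equation}\label{time}
 \frac1\vartheta\int_Eu_t\ge\OU_t+\eps Le^{Lt}.
\end{equation}
The mean value theorem yields $\xi_j\nearrow\xi$ with $z_j:=2u^\#_\xi(\xi_j,t)\ge2\OU_\xi(\xi_j,t)$. The sets $A_j:=\{z<u<z_j\}$ have measure at most $\vartheta(\xi-\xi_j)/2$, whence $\limsup|A_j|/(z_j-z)\le\vartheta/(4|\OU_{\xi\xi}|)$. By the Cauchy--Schwarz inequality, the coarea formula and (\ref{iso}),
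\[
 -\int_E\Delta u=\lim_{j\to\infty}\frac{\int_{A_j}|\nabla u|^2}{z_j-z}
 \ge\liminf_{j\to\infty}\frac{\big(\int_z^{z_j}{\rm Per}(\{u>\sigma\};\Omega)\,d\sigma\big)^2}{(z_j-z)|A_j|}
 \ge4\vartheta\xi(1-N\sqrt\xi)|\OU_{\xi\xi}|.
\]
Since $\io\nabla\cdot((u-z)_+\nabla v)=0$, we also have
\[
 -\int_E\nabla\cdot(u\nabla v)=z\int_E(w-\mu)\le2\vartheta\,\OU_\xi w^\#.
\]
Together with (\ref{sup}), (\ref{wsh}) and (\ref{time}), these inequalities give $\tau L^2\le2\OU_\xi$, a contradiction. Hence $u^\#\le\OU$, and comparing slopes at $\xi=0$ yields $\|u\|_\infty\le Cq^{-2}$. As $(1/q)'=\frac\alpha{2q}+\frac D2$, the claim follows for $u$, and then for $w$ by (\ref{w}).

If $M<4\delta$, take the profile with $\Phi(\infty)=4\delta$, and define $\OU,\OW$ with $b=0$ and constant $q,\lambda$. Choose $q$ so small that $\OU(\infty)>M$. Then $\delta\OW\ge\OU$, and $\OU\le M$ only for bounded $\zeta$. For small $\lambda$, the initial ordering and the first inequality in (\ref{sup2}) hold, so the same argument applies.
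\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Apply Lemma \ref{Lup} with $\vartheta=\pi$. The exponent belonging to $M=m/\pi>4\delta$ is $\alpha(2m)$.
\end{proof}

\section{Fast relaxation of the cell density}\label{Srel}

Let $\cG$ be the Neumann Green operator, so that $v=\cG w$. The usual bounds for its kernel give
\begin{equation}\label{green}
 \|\nabla\cG f\|_\infty\le C\|f\|_1^{1/2}\|f\|_\infty^{1/2},\qquad
 \|\cG f\|_\infty\le C|\ln r|\big(\|f\|_1+r^2\|f\|_\infty\big)\quad(0<r\le\tfrac12).
\end{equation}
We put
\[
 u_*:=\frac{me^v}{\io e^v},\qquad g:=\sqrt{\frac u{u_*}},\qquad H:=\io u\ln\frac u{u_*}\ge0,\qquad I:=4\io u_*|\nabla g|^2,
\]
and $\cL f:=\nabla\cdot(\nabla f-f\nabla v)$. Then $u_t=\cL u$, $\cL u_*=0$, and
\begin{equation}\label{ent}
 H'=-I-\io(u-u_*)v_t.
\end{equation}

Let $0\in\overline\Omega$ and $\ell(t)=\ell_0e^{-\alpha t/2}$ with $\alpha>0$. Assume that on an interval $[t_0,T]$, with $t_0$ large,
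\begin{equation}\label{scale}
 \|u\|_\infty+\|w\|_\infty\le C\ell^{-2},\qquad\|\nabla v\|_\infty\le C\ell^{-1},\qquad\|w\|_1\le Ct.
\end{equation}
On the scales $\ell$ in space and $\ell^2$ in time, $\ell^2u$ is then a bounded solution of a conormal problem with bounded drift. By the parabolic H\"older estimate \cite[Chapter VI]{Li},
\begin{equation}\label{hol}
 y\mapsto\ell^2u(\ell y,t)\quad\mbox{is H\"older continuous, uniformly in }t\in[t_0+1,T].
\end{equation}
If $u=u_*$ at time $t_0$, then $|\nabla u(\cdot,t_0)|\le C\ell^{-3}$, and (\ref{hol}) holds on $[t_0,T]$. We shall use (\ref{hol}) to pass from convergence in $L^1$ to uniform convergence.

\begin{lem}\label{Lrel}
Assume (\ref{scale}). Suppose that for each $s\in[t_0,T]$ there is $R(s)\ge1$, with $R\ell$ small, such that $v-\ln F(\cdot/\ell)$ has oscillation at most $C$ on $\Omega\cap B_{R\ell}$. Let $\eta(s):=\int_{\Omega\setminus B_{R\ell}}(u+u_*)$. If $t_0+\ell(t)\le t\le T$, then for some $s\in[t-\ell(t),t]$,
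\[
 \|(u-u_*)(\cdot,t)\|_1\le2\eta(s)+CR(s)^2t^2\ell(t)^{1/2}.
\]
If $u=u_*$ at time $t_0$, then $\|(u-u_*)(\cdot,t)\|_1\le Ct^2\ell(t)$ for the remaining $t\in[t_0,T]$.
\end{lem}

\begin{proof}
By (\ref{green}) and $\tau v_t=\cG(u-\delta w)$, we have $\|v\|_\infty+\|v_t\|_\infty+H\le Ct^2$. Since $(\partial_t-\cL)(u-u_*)=-\partial_tu_*$ and the evolution generated by $\cL$ contracts $L^1$, the norm $\|u-u_*\|_1$ increases at rate at most $Ct^2$. This proves the last assertion. It also shows that it suffices to estimate the norm at one time $s\in[t-\ell(t),t]$. By (\ref{ent}) we may choose $s$ with $I(s)\le Ct^2/\ell$.

At this time let $\Omega_\rho:=\Omega\cap B_{\rho\ell}$, and let $\gamma$ be the mean of $g$ over $\Omega_1$. Poincar\'e's inequality gives
\[
 \int_{\Omega_\rho}(g-\gamma)^2\le C\rho^4\ell^2\int_{\Omega_\rho}|\nabla g|^2\qquad(1\le\rho\le R).
\]
Since $F$ is radially decreasing, $u_*$ is comparable on $\Omega_R$ to a superposition of the indicator functions of these sets. Hence $\int_{\Omega_R}u_*(g-\gamma)^2\le CR^4\ell^2I$. This remains true if $\gamma$ is replaced by the $u_*$-mean of $g$ over $\Omega_R$, and then $\|u-\gamma^2u_*\|_{L^1(\Omega_R)}\le CR^2\ell\sqrt I$. Finally, $u$ and $u_*$ have equal mass, so $\|u-u_*\|_1\le2\|u-\gamma^2u_*\|_{L^1(\Omega_R)}+2\eta$.
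\end{proof}

\section{Radial solutions. Proof of Theorem \ref{T1}}
\subsection{Comparison. Boundedness for $m\le8\pi\delta$}

In this section $\Omega=B_1$, solutions are radial, and $M:=m/(2\pi)$. For $\xi=r^2\in[0,1]$ let
\[
 U(\xi,t):=\int_0^{r}\rho u(\rho,t)\,d\rho,\qquad W(\xi,t):=\int_0^{r}\rho w(\rho,t)\,d\rho,\qquad Z:=W-\xi W(1,t)=-rv_r.
\]
As in \cite[Lemma 4.1]{TW}, integration of (\ref{0}) gives
\[
 U_t=4\xi U_{\xi\xi}+2ZU_\xi,\qquad\tau Z_t+\delta Z=U-M\xi,\qquad U(0,t)=0,\quad U(1,t)=M.
\]
Given an initial time $t_0$, we thus have $Z=\cZ[U]$, where
\[
 \cZ[V](\xi,t):=e^{-\delta(t-t_0)/\tau}Z(\xi,t_0)+\frac1\tau\int_{t_0}^te^{-\delta(t-s)/\tau}\big(V(\xi,s)-M\xi\big)ds.
\]
We use the following version of \cite[Lemma 4.2]{TW}.

\begin{lem}\label{Lcomp}
Let $V$ be continuous on a rectangle $[\xi_a,\xi_b]\times[t_0,T]\subset[0,1]\times[0,\infty)$, and $C^{2,1}$ away from its parabolic boundary.
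\begin{enumerate}
\item[(a)] If $V\le U$ on the parabolic boundary, and $V_t\le4\xi V_{\xi\xi}+2YV_\xi$ with some $Y\le\max\{Z,\cZ[V]\}$, then $V\le U$.
\item[(b)] If $V\ge U$ on the parabolic boundary, and wherever $V<M$ we have $V_t\ge4\xi V_{\xi\xi}+2YV_\xi$ with some $Y\ge\min\{Z,\cZ[V]\}$, then $V\ge U$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), at a first point with $V=U+\eps e^{Lt}$ we have $V_\xi=U_\xi\ge0$, $V_{\xi\xi}\le U_{\xi\xi}$, $V_t\ge U_t+\eps Le^{Lt}$ and $Y\le Z+\eps e^{Lt}/(\tau L)$. This is impossible if $\tau L^2>2\sup U_\xi$. The proof of (b) is symmetric; there $V<U\le M$ at the contact point.
\end{proof}

We also need the following criterion, valid for $\delta>0$ \cite[Lemma 5.5]{TW}: there is $\eps>0$ such that $u$ is bounded whenever $\sup_t\int_{B_r}u<\eps$ for some $r\in(0,1)$. In particular,
\begin{equation}\label{epsreg}
 \mbox{$u$ is bounded if $U\le C\xi^\gamma$ for some $\gamma>0$ and all large $t$.}
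\end{equation}
At the critical mass we use stationary barriers of the type in \cite[Lemma 5.2]{TW}; see \cite{ML2} for the analogous question with direct production.

\begin{proof}[Proof of Theorem \ref{T1}(i)]
Since $M\le4\delta$, we have $Z\le Ce^{-\delta t/\tau}\xi+4(1-e^{-\delta t/\tau})(1-\xi)$. So $\max Z(\cdot,t_0)<4$ for some $t_0>0$. Moreover $u(\cdot,t_0)>0$ on $\overline\Omega$. For small $\lambda>0$, the functions
\[
 V:=\frac{M(1+\lambda)\xi}{\lambda+\xi},\qquad Y:=\frac{4\xi}{\lambda+\xi}
\]
therefore dominate $U(\cdot,t_0)$ and $Z(\cdot,t_0)$. They satisfy $4\xi V_{\xi\xi}+2YV_\xi=0$ and $V-M\xi=\frac{M\xi(1-\xi)}{\lambda+\xi}\le\delta Y$, so that $Y\ge\cZ[V]$. Lemma \ref{Lcomp} and (\ref{epsreg}) complete the proof.
\end{proof}

\subsection{Unbounded solutions gather their whole mass}

In this subsection we show that in the situations of Theorem \ref{T1}(ii) and (iii),
\begin{equation}\label{low}
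 Z\ge-K_0\xi\quad\mbox{in }[0,1]\times[0,\infty)\quad\mbox{for some }K_0>0,
\end{equation}
and that
\begin{equation}\label{conc}
 \mbox{for each $\eps\in(0,1)$ we have $U(\eps,\cdot)\ge M-\eps$ on arbitrarily long time intervals.}
\end{equation}

\begin{lem}\label{Lpos}
If $\delta>0$ and $u$ is unbounded, then (\ref{low}) and (\ref{conc}) hold.
\end{lem}

\begin{proof}
Since $W(1,\cdot)$ is bounded, (\ref{low}) is clear. Let $\eta\in(0,1)$, $T>0$ and $\xi_0:=2^{-1/\eta}$.

\underline{Step 1.} We claim that $W(\xi_0,\cdot)\ge2-\eta$ on some interval of length $T$.

Consider a time at which $W(\xi_0,\cdot)<2-\eta$, and shift it to $0$. Put $\gamma:=\eta/8$ and
\[
 V:=M\Big(\frac\xi{\rho(t)}\Big)^\gamma,\qquad\rho(t):=\min\{\tfrac\eta2,\xi_0\}\,(t+\sigma)e^{-Nt},
\]
where $N\ge1$, and $\sigma\in(0,1)$ is so small that $V\ge U$ at $t=0$. Note that $\rho\le\xi_0$ and $\rho'\le\eta/2$. At points with $V<M$ and $t\le T+1$ we have $\xi<\rho(t)$, and so
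\[
 \cZ[V]\le2-\eta+\frac M\tau\int_0^t\Big(\frac ts\Big)^\gamma e^{-N\gamma(t-s)}ds\le2-\frac\eta2=:Y
\]
if $N=N(\eta,T)$ is large. At these points also $V_t\ge-\frac{\gamma\eta}{2\xi}V=4\xi V_{\xi\xi}+2YV_\xi$. Lemma \ref{Lcomp} gives $U\le C(\eta,T)\xi^\gamma$ for $1\le t\le T+1$. If the claim failed, the time intervals obtained in this way would cover $[T+1,\infty)$, contradicting (\ref{epsreg}).

\underline{Step 2.} On the interval $[t_0,t_0+T]$ from Step 1 we have $Z\ge Y:=2-\eta-K_0\xi$ for $\xi\ge\xi_0$. Let $\varphi:=1+e^{K_0}-e^{K_0\xi}$ and $\kappa:=2K_0e^{-K_0}$. The operator $\mathcal E:=4\xi\partial_\xi^2+2Y\partial_\xi$ satisfies $\mathcal E\xi^\eta\ge-2K_0\eta$ and $\mathcal E\varphi\le-2K_0\le-\kappa\varphi$. Lemma \ref{Lcomp}(a) on $[\xi_0,1]$ thus yields
\[
 U\ge M-2M(1-\xi^\eta)-M\big(2\eta+e^{-\kappa(t-t_0)}\big)\varphi.
\]
For small $\eta$ and large $T$, this gives $U(\eps,\cdot)\ge M-\eps$ on the second half of the interval.
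\end{proof}

\begin{lem}\label{Lzero}
Under the assumptions of Theorem \ref{T1}(iii), (\ref{low}) and (\ref{conc}) hold.
\end{lem}

\begin{proof}
By (\ref{cen}), $U\ge M\xi$ and $Z\ge0$ initially. Lemma \ref{Lcomp} gives $U\ge M\xi$ for all $t$. So $Z_t\ge0$, and $Z(\cdot,1)\not\equiv0$ because the data are not both constant.

Fix $T\ge1$, and solve $\tilde u_t=\nabla\cdot(\nabla\tilde u-\tilde u\nabla v(\cdot,T))$ with no flux and $\tilde u(\cdot,T)=u(\cdot,T)$. By Lemma \ref{Lcomp}, the mass function of $\tilde u$ stays below $U$. Since $\tilde u\to u_*(\cdot,T)$ in $L^2(\Omega)$, we get $\liminf_{t\to\infty}U\ge S_T$ uniformly, where
\[
 2\xi S_T''+Z(\xi,T)S_T'=0,\qquad S_T(0)=0,\quad S_T(1)=M.
\]
The function $S_1$ is concave and not linear, so $S_1>M\xi$ in $(0,1)$. Hence $Z\to\infty$ locally uniformly in $(0,1)$. For fixed $\eps$ it follows that $S_T'(\eps)/S_T'(\eps/2)\to0$ as $T\to\infty$. By concavity, $S_T'(\eps/2)\le2M/\eps$ and $M-S_T(\eps)\le S_T'(\eps)$. Thus $U(\eps,t)\to M$.
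\end{proof}

\noindent{\bf Remark.} If both inequalities in (\ref{cen}) are reversed, the same proof with convex $S_T$ shows that $U\to0$ in $[0,1)$. The solution is then unbounded, but its mass moves to $\partial B_1$.

\subsection{Subsolutions with the exact rate}

Let $M>4\delta$ and assume (\ref{low}). Define $\zeta_1$ by $\Psi(\zeta_1)=4$, so that $\Phi(\zeta_1)>4\delta$, and let $\xi_1:=\min\{\frac{\Phi(\zeta_1)}{8M},\frac1{K_0}\}$. It will be essential that the loss of scale in the next lemma is linear in the initial error $q_0$.

\begin{lem}\label{Lsub}
There are $q_*,C_*>0$, depending only on $M,\delta,\tau,K_0$, with the following property. Let $0<q_0\le q_*$ and $0<\lambda_0\le q_0^2$, and suppose that at some time $t_0$, with $\zeta=\xi/\lambda_0$,
\begin{equation}\label{start}
 U\ge(1-q_0)\Phi(\zeta)\ \mbox{ and }\ Z\ge\Psi(\zeta)-q_0\zeta\ \mbox{ on }[0,1],\qquad Z\ge3\ \mbox{ on }[\zeta_1\lambda_0,\xi_1].
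\end{equation}
Then, with $\lambda_1(t):=\lambda_0e^{C_*q_0-\alpha(t-t_0)}$,
\begin{equation}\label{end}
 \liminf_{t\to\infty}\inf_{0<\xi\le1}\frac{U(\xi,t)}{\Phi(\xi/\lambda_1(t))}\ge1,\qquad
 Z(\cdot,t)\ge3\ \mbox{ on }[\zeta_1\lambda_1(t),\xi_1]\ \mbox{ for }t\ge t_0.
\end{equation}
\end{lem}

\begin{proof}
Let $q:=q_0e^{-\kappa(t-t_0)}$, and let $\lambda'=-(\alpha-Dq)\lambda$ with $\lambda(t_0)=\lambda_0$. Write $\zeta:=\xi/\lambda$, $s:=\zeta_1+\zeta$ and $K:=K_0+3/\xi_1$. With $p$ from (\ref{tail}), put
\begin{gather*}
 V:=(1-bq)\Phi(\zeta)+Aq\Theta(\zeta)+q(e^{K\xi}-1),\qquad\Theta(\zeta):=\int_0^\zeta(\zeta_1+\sigma)^{-p}d\sigma,\\
 Y:=\max\{Y_1,Y_2\},\qquad Y_1:=\Psi(\zeta)-q\zeta,\qquad Y_2:=\frac{3\zeta}s-K\xi.
\end{gather*}
Fix $c_1$ with $\Phi'\le c_1s^{-1-p}$ and $\Phi\le c_1\zeta/s$. Choose $A,b,\kappa,D$, in this order, such that
\begin{gather*}
 (6-4p)A=2c_1+2,\qquad A\Theta+e^{K\min\{\zeta,1\}}-1\le(b-1)\Phi,\\
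 \kappa=\min\Big\{\frac\alpha4,\frac{3K}{bc_1}\Big\},\qquad\tau D\zeta\Psi'+\frac{\tau\alpha}8\zeta\ge b\Phi.
\end{gather*}
Finally let $q_*$ be small. In particular we require $Dq\le\frac\alpha2$, so that $\lambda\le q^2$, as well as $bq\le\frac18$, $\zeta_1q\le1$ and $Mq\le\frac{\tau\alpha}8$.

Then $(1-bq)\Phi\le V\le(1-q)\Phi$, so $V\le U$ on the parabolic boundary. Moreover,
\[
 \tau Y_{1,t}+\delta Y_1\le\Phi-\tau Dq\zeta\Psi'-\frac{\tau\alpha}4q\zeta\le(1-bq)\Phi-M\lambda\zeta\le V-M\xi,
\]
whence $Y_1\le\cZ[V]$. For $\zeta\le\zeta_1$, concavity gives $Y_1\ge3\zeta/\zeta_1\ge Y_2$. For fixed $\xi\le\xi_1$, this and (\ref{start}) show that $\cZ[V]\ge3$ at the first time $t\ge t_0$ with $\zeta\ge\zeta_1$. From then on $V-M\xi\ge\frac34\Phi(\zeta_1)\ge3\delta$. Therefore
\begin{equation}\label{three}
 \cZ[V]\ge3\qquad\mbox{on }[\zeta_1\lambda(t),\xi_1].
\end{equation}
For $\xi\ge\xi_1$ we have $Y_2\le-K_0\xi\le Z$. Altogether, $Y\le\max\{Z,\cZ[V]\}$.

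Let $\mathcal E:=4\xi\partial_\xi^2+2Y\partial_\xi$. Using $Y\ge Y_1$ in the first inequality and $Y\ge Y_2$ in the others, we find
\[
 \mathcal E\Phi\ge-\frac{2q}\lambda\zeta\Phi',\qquad
 \mathcal E\Theta\ge\frac{6-4p}\lambda\zeta s^{-1-p}-2K\zeta s^{-p},\qquad
 \mathcal Ee^{K\xi}\ge6K\frac\zeta s.
\]
Also $V_t\le b\kappa q\Phi+\alpha\zeta\Phi'+\alpha Aq\zeta s^{-p}$. Hence
\[
 \mathcal EV-V_t\ge\frac{q\zeta}s\Big\{\Big(\frac2\lambda-\frac{\alpha c_1}q\Big)s^{-p}-c_2s^{1-p}+3K\Big\},\qquad c_2:=(2K+\alpha)A.
\]
For small $q_*$ the first term in braces is at least $\lambda^{-1}s^{-p}$, and so dominates $c_2s^{1-p}$ if $s\le1/(c_2\lambda)$. For larger $s$ we have $c_2s^{1-p}\le3K$, since $p>1$ and $\lambda$ is small.

Lemma \ref{Lcomp} now gives $U\ge V$, and thus $Z\ge\cZ[V]$. With $C_*:=D/\kappa$ we have $\lambda\le\lambda_1$, and (\ref{end}) follows from $V\ge(1-bq)\Phi$ and (\ref{three}).
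\end{proof}

The concentration found above suffices to start this comparison.

\begin{lem}\label{Lenter}
If (\ref{conc}) holds, then (\ref{start}) holds with $q_0=q_*$, some $\lambda_0\le q_*^2$ and some $t_0$.
\end{lem}

\begin{proof}
Let $\eps<\min\{1,1/K_0\}$, and suppose that $U(\eps,\cdot)\ge M/2$ on $[t-\eps,t]$. On $[0,\eps]\times[t-\eps,t]$, Lemma \ref{Lcomp}(a) applies to
\[
 V(\xi,s):=\frac M{4\eps^2}\,\xi\big(\xi+\eps-2(t-s)\big),\qquad Y:=-K_0\xi,
\]
and gives $U(\xi,t)\ge M\xi/(4\eps)$ for $\xi\le\eps$. Recall that $\Phi\le\min\{\zeta,M\}$. For any $\eta\in(0,\frac18)$ and $T,\lambda_0>0$, we can therefore use (\ref{conc}) to find $t_0$ with $U\ge(1-\eta)\Phi(\zeta)$ throughout $[t_0-T,t_0]$, where $\zeta=\xi/\lambda_0$. Consequently
\[
 Z(\xi,t_0)\ge-K_0\xi e^{-\delta T/\tau}+\big((1-\eta)\Phi(\zeta)-M\xi\big)\frac1\tau\int_0^Te^{-\delta s/\tau}ds.
\]
On $[\zeta_1\lambda_0,\xi_1]$ the bracket is at least $\frac34\Phi(\zeta_1)>3\delta$, so $Z\ge3$ there if $T$ is large. On $[0,1]$, (\ref{int}) gives
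\[
 Z(\xi,t_0)\ge\Psi(\zeta)-\Big\{\frac{\eta+e^{-\alpha T}}{\tau\alpha}+\Big(K_0+\frac{MT}\tau\Big)\lambda_0\Big\}\zeta.
\]
It remains to choose $\eta$ small, $T$ large, and then $\lambda_0$ small.
\end{proof}

\subsection{Convergence to the profile}

\begin{lem}\label{Lconv}
Under the assumptions of Lemma \ref{Lsub}, (\ref{asy}) holds for some $\ell_0>0$.
\end{lem}

\begin{proof}
Consider the set of all $\sigma>0$ such that
\begin{equation}\label{best}
 \liminf_{t\to\infty}\inf_{0<\xi\le1}\frac{U(\xi,t)}{\Phi(\xi e^{\alpha t}/\sigma)}\ge1.
\end{equation}
It is nonempty by (\ref{end}) and bounded away from $0$ by Lemma \ref{Lup}. By concavity of $\Phi$ it contains its infimum, which we call $\ell_0^2$. Let $\ell:=\ell_0e^{-\alpha t/2}$, $\hat U(\zeta,t):=U(\ell^2\zeta,t)$ and $\hat Z(\zeta,t):=Z(\ell^2\zeta,t)$.

\underline{Step 1.} We identify the equations satisfied by limits of $(\hat U,\hat Z)$.

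Lemma \ref{Lup}, (\ref{w}) and (\ref{green}) imply (\ref{scale}). Since $rv_r=-Z$, (\ref{low}) and (\ref{end}) then give
\begin{equation}\label{tight}
 u_*\le C\ell^{-2}(1+|x|/\ell)^{-3}.
\end{equation}
Together with (\ref{best}), this shows that the mass of $u+u_*$ outside $B_{R\ell}$ is small for large $R$ and $t$. Applying Lemma \ref{Lrel} with fixed $R$ and then letting $R\to\infty$, we obtain $\|u-u_*\|_1\to0$.

Let $t_n\to\infty$. We have $|\hat Z_\zeta|\le C$ and $|\hat Z_t|\le C\zeta$. Along a subsequence, therefore, $\hat Z(\cdot,t_n+\cdot)\to Z_\infty$ locally uniformly in $[0,\infty)\times\R$. By (\ref{tight}) and (\ref{hol}), for each $t$ the functions $\hat U_\zeta(\cdot,t_n+t)$ converge uniformly to $U_{\infty,\zeta}(\cdot,t)$, where
\begin{equation}\label{lim1}
 U_{\infty,\zeta}=c(t)\exp\Big(-\int_0^\zeta\frac{Z_\infty(\sigma,t)}{2\sigma}d\sigma\Big),\qquad U_\infty(0,t)=0,\quad U_\infty(\infty,t)=M.
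\end{equation}
Formula (\ref{w}) reads
\[
 \hat Z_\zeta(\zeta,t)=\frac1\tau\int_0^te^{-(\alpha+\delta/\tau)s}\hat U_\zeta(e^{-\alpha s}\zeta,t-s)\,ds+O(t\ell^2).
\]
By dominated convergence, $\hat Z_\zeta(\cdot,t_n+t)$ converges uniformly too, and
\begin{equation}\label{lim2}
 Z_\infty(\zeta,t)=\frac1\tau\int_0^\infty e^{-\delta s/\tau}U_\infty(e^{-\alpha s}\zeta,t-s)\,ds.
\end{equation}
By (\ref{best}) we have $U_\infty\ge\Phi$, and hence $Z_\infty\ge\Psi$. It suffices to prove $Z_\infty(\cdot,0)\equiv\Psi$, since then $U_\infty(\cdot,0)\equiv\Phi$ by (\ref{lim1}), and the sequence $(t_n)$ was arbitrary.

\underline{Step 2.} Suppose that $Z_\infty(\cdot,0)\not\equiv\Psi$. We shall contradict the minimality of $\ell_0$.

For $|t|$ small, $U_{\infty,\zeta}/\Phi'$ is nonincreasing and not constant, and has mean $1$ with respect to $\Phi'd\zeta$. So $(U_\infty-\Phi)/\zeta$, extended continuously to $\zeta=0$, is positive on $[0,\infty)$. By (\ref{lim2}) the same holds for $(Z_\infty(\cdot,0)-\Psi)/\zeta$.

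Let $\eta:=1/(2C_*)$, and choose $R$ such that $\zeta\Phi'\le\frac\eta2\Phi$ and $\Psi'\le\frac\eta2$ on $[R,\infty)$. We claim that for small $\eps>0$ and large $n$, (\ref{start}) holds at time $t_n$ with
\[
 q_0:=\eta\eps,\qquad\lambda_0:=\frac{\ell(t_n)^2}{1+\eps}.
\]
We keep writing $\zeta=\xi/\ell(t_n)^2$. For $\zeta\le R$, the first two inequalities follow from the positivity just proved. For $\zeta\ge R$, concavity gives
\[
 (1-q_0)\Phi((1+\eps)\zeta)\le\Big(1-\frac{q_0}2\Big)\Phi(\zeta),\qquad
 \Psi((1+\eps)\zeta)-q_0\zeta\le\Psi(\zeta)-\frac{q_0}2\zeta.
\]
For large $n$ the right sides lie below $\hat U$ and $\hat Z$, by (\ref{best}) and the uniform convergence of $\hat Z_\zeta$. The third inequality follows from (\ref{end}) when $\zeta$ exceeds a fixed constant, and from $Z_\infty\ge\Psi\ge\frac4{1+\eps}>3$ on the remaining compact range.

Now Lemma \ref{Lsub} yields (\ref{best}) with $\sigma=\ell_0^2e^{\eps/2}/(1+\eps)<\ell_0^2$, a contradiction.
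\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii) and (iii)]
The asymptotics follow from Lemmas \ref{Lpos}, \ref{Lzero}, \ref{Lenter} and \ref{Lconv}. For existence when $\delta>0$, take $U(\xi,0)=M\Phi(\xi/\lambda_0)/\Phi(1/\lambda_0)$ and $W(\xi,0)=\Psi(\xi/\lambda_0)$. Then (\ref{low}) holds with $K_0=M/\delta$, and (\ref{start}) holds with $q_0=q_*$ if $\lambda_0$ is small.
\end{proof}

\section{Aggregation at the boundary. Proof of Theorem \ref{T3}(i)}
\subsection{The linearized problem}

Let $M:=m/\pi>4\delta$ and $\ell(t):=e^{-\alpha t/2}$. Then $F=F_{2m}$ has mass $m$ on the upper half-plane $\HH$, and $F\le C(1+|y|)^{-4}$. After a rigid motion, $x_0=0$, and there is a conformal map $\chi$, smooth up to the boundary, from $\overline\HH\cap\overline{B_{r_0}}$ onto a neighborhood of $0$ in $\overline\Omega$. It maps the flat part into $\partial\Omega$, and $\chi(0)=0$, $\chi'(0)=1$. For a density $f$ on $\Omega$ and $y\in\HH$ we put
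\[
 \hat f(y,t):=\ell^2|\chi'(\ell y)|^2f(\chi(\ell y),t)\quad\mbox{if }|\ell y|<r_0,\qquad\hat f(y,t):=0\quad\mbox{otherwise}.
\]
We work in $X:=L^{4/3}(\HH)$, with norm $\|\cdot\|$. Extending $\omega\in X$ evenly to $\R^2$, define
\begin{gather*}
 \cV\omega(y):=-\frac1{2\pi}\int_{\R^2}\ln\frac{|y-y'|}{|y'|}\,\omega(y')\,dy',\qquad
 \cK\omega:=F\Big(\cV\omega-\frac1m\int_\HH F\,\cV\omega\Big),\\
 S(t)\omega:=e^{-(\alpha+\delta/\tau)t}\omega(e^{-\alpha t/2}\,\cdot).
\end{gather*}
Then $\|S(t)\|\le e^{-\alpha t/4}$. By (\ref{int}), $Q=\frac1\tau\int_0^\infty S(s)F\,ds$ and $\cV Q=\ln(F/2)$. H\"older's inequality gives $|\cV\omega(y)-\cV\omega(y')|\le C|y-y'|^{1/2}\|\omega\|$, and $\cV\omega(0)=0$. Hence $\cK$ is compact on $X$.

Let $\widetilde S$ be the semigroup obtained by adding $\cK/\tau$ to the generator of $S$. As a compact perturbation of an exponentially stable semigroup, it is quasi-compact \cite[Section V.3]{EN}. Thus there are $\kappa_0>0$ and a projection $P$ of finite rank, commuting with $\widetilde S$, such that
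\begin{equation}\label{split}
 \|\widetilde S(t)(1-P)\|\le Ce^{-\kappa_0t},
\end{equation}
and all eigenvalues of the generator $\mathcal A$ of $\widetilde S|_{PX}$ have nonnegative real part. No further information on the spectrum is needed. By density, we can fix a subspace $X_0\subset C_0^\infty(\HH)$ which $P$ maps isomorphically onto $PX$.

\subsection{Initial data and a nonlinear estimate}

Let $q(t):=e^{-\kappa t}$, with $\kappa>0$ chosen below. We start the solution at a large time $t_0$ and give it an artificial past. For $0\le s<t_0$, let $u(\cdot,s)$ vanish outside the chart and satisfy $\hat u(y,s)=c(s)F(y)\varphi(\ell(s)y)$. Here $\varphi\in C_0^\infty(B_{r_0};[0,1])$ equals $1$ near $0$, and $c(s)=1+O(\ell^2)$ makes the mass equal to $m$.

Given $\psi\in X_0$ with $\|\psi\|\le q(t_0)$, let $f_\psi$ be supported in the chart with $\hat f_\psi(\cdot,t_0)=\psi$. Prescribe $u(\cdot,t_0):=u_*(\cdot,t_0)$, with $w(\cdot,t_0)$ given by the formula
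\begin{equation}\label{past}
 w(\cdot,t)=\frac1\tau\int_0^te^{-\delta(t-s)/\tau}u(\cdot,s)\,ds+e^{-\delta(t-t_0)/\tau}f_\psi,
\end{equation}
which then holds for all $t\ge t_0$. These data are admissible for large $t_0$, because the rescaled integral tends to $Q>0$ locally uniformly. The deviation $\omega:=\hat w-Q$ satisfies
\begin{equation}\label{om0}
 \omega(t_0)=\psi+\omega_0,\qquad\omega_0:=\frac1\tau\int_0^{t_0}S(t_0-s)(\hat u(s)-F)\,ds-S(t_0)Q.
\end{equation}
Since $\|\hat u(s)-F\|\le C\ell(s)^2$ for $s<t_0$, we have $\|\omega_0\|\le C\ell(t_0)^{1/2}$.

\begin{lem}\label{Lnon}
There is $\kappa\in(0,\min\{\frac{\kappa_0}2,\frac\alpha{20}\})$ such that the following holds for all large $t_0$. If $\|\omega\|\le q$ on $[t_0,T]$, then on this interval (\ref{scale}) holds, and
\[
 \|\hat u-F\|_{L^1(\HH)}\le Cq,\qquad\|\cR\|\le Cq^{3/2},\qquad\mbox{where }\cR:=\hat u-F-\cK\omega.
\]
The constants do not depend on $t_0$, $T$ or $\psi$.
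\end{lem}

\begin{proof}
We use a continuity argument for the bound
\begin{equation}\label{boot}
 u\le A\Big\{\frac{\ell^2}{(\ell+|x|)^4}+\frac{q^2}{\ell+|x|}\Big\},
\end{equation}
which holds on $[0,t_0)$ if $A$ is large. Assuming it on $[0,T')$ with $t_0\le T'\le T$, we prove the assertions on $[t_0,T']$ and recover (\ref{boot}) there with a constant $A_1$ that depends only on $F$ and $\Omega$. We may then fix $A\ge2A_1$. After $A$ we choose $\kappa$, then a large number $L$, and finally $t_0$. Note that (\ref{boot}), (\ref{past}) and (\ref{green}) imply the bounds on $v$ and $w$ in (\ref{scale}).

\underline{Step 1.} We construct barriers in $\{|x|\ge L\ell\}$.

Let $G$ be the kernel of $\cG$ and $\Gamma:=G(\cdot,0)$. Then $\Delta\Gamma=1/|\Omega|$ and $\partial_\nu\Gamma=0$ away from $0$, $\Gamma=-\frac1\pi\ln|x|+O(1)$, and $1+|\nabla\Gamma|^2$ is comparable to $|x|^{-2}$. The standard bounds $|\nabla_xG|\le C|x-x'|^{-1}$ and $|\nabla_x\nabla_{x'}G|\le C|x-x'|^{-2}$ give
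\[
 |\nabla_xG(x,x')-\nabla\Gamma(x)|\le\frac{C|x'|}{|x|\,|x-x'|}.
\]
Let $s_x$ be the first time $s\ge0$ with $\ell(s)\le|x|$. By (\ref{boot}) and (\ref{green}),
\[
 |x|\,|\nabla\cG u(s)-m\nabla\Gamma|\le C\Big(\frac{\ell(s)}{|x|}+q(s)^2\Big)\quad(s\ge s_x),\qquad
 |x|\,|\nabla\cG u(s)|\le\frac{C|x|}{\ell(s)}\quad(s<s_x).
\]
Put $n(x,t):=\frac m\tau\int_{s_x}^te^{-\delta(t-s)/\tau}ds$. For $|x|\ge L\ell(t)$, (\ref{past}) yields $|\Omega|\mu\ge n-Cq(t_0)$ and
\[
 |x|\,|\nabla v-n\nabla\Gamma|+|x|^2w\le C\int_0^te^{-\delta(t-s)/\tau}\big(e^{-\alpha|s-s_x|/2}+q(s)^2\big)ds+Cq(t_0).
\]
As $L,t_0\to\infty$, we have $t-s_x\to\infty$ and $n\to m/\delta\in(4\pi,\infty]$. The right side stays bounded, and it tends to $0$ if $\delta>0$. In either case it is $o(n)$.

For $j\in\{1,4\}$, the function $h_j:=e^{j\pi\Gamma}$ is comparable to $|x|^{-j}$ and has zero normal derivative. In $\{|x|\ge L\ell\}$ it satisfies
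\begin{equation}\label{bar}
 \frac{\cL h_j}{h_j}\le-(n-j\pi)\Big(j\pi|\nabla\Gamma|^2+\frac1{|\Omega|}\Big)+\frac{o(n)}{|x|^2}\le-\frac{c_0}{|x|^2}
\end{equation}
for large $L$ and $t_0$, with $c_0>0$ depending only on $\Omega,m,\delta$. We require $4\kappa\,({\rm diam}\,\Omega)^2\le c_0$.

\underline{Step 2.} We expand $u_*$.

Consider $z\mapsto v(\chi(z))-\cV\hat w(z/\ell)$, extended evenly to $B_{r_0}$. Its Laplacian is bounded by $C\|w\|_1$, and so is the $L^1$ norm of its gradient. Hence its gradient is at most $Ct$ in $B_{r_0/2}$. It follows that
\begin{equation}\label{gibbs}
 \hat u_*=c_*(t)\,F\exp\big(\cV\omega+O(q^2)\big)\qquad\mbox{for }|y|\le2/q,
\end{equation}
where $|\cV\omega|\le Cq|y|^{1/2}\le Cq^{1/2}$. Since $\hat u_*$ has mass at most $m$, we get $\hat u_*\le2F$ in this region. By (\ref{bar}) and $\cL u_*=0$, the maximum of $u_*/h_4$ over $\{|x|\ge L\ell\}$ is attained on $|x|=L\ell$. Therefore
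\begin{equation}\label{ustar}
 u_*\le A_0\ell^2(\ell+|x|)^{-4}\qquad\mbox{in }\Omega,
\end{equation}
with $A_0=A_0(F,\Omega)$. In particular, the region in (\ref{gibbs}) carries all but $O(q^2)$ of the mass. Using this to determine $c_*$, and expanding the exponential, we obtain
\[
 \|\hat u_*-F-\cK\omega\|_{L^1(\HH)}\le Cq^2.
\]

\underline{Step 3.} We estimate $\cR$.

By (\ref{boot}), (\ref{gibbs}) and (\ref{ustar}), Lemma \ref{Lrel} applies with $R=1/q$ and $\eta\le Cq^2$. Here we use that $\nabla\ln F$ is bounded and $|\chi^{-1}(x)-x|\le\ell$ for $|x|\le\ell/q$. Since $\kappa<\alpha/20$, the lemma gives $\|u-u_*\|_1\le Cq^2$. Thus $\|\cR\|_{L^1(\HH)}\le Cq^2$ and $\|\hat u-F\|_{L^1(\HH)}\le Cq$. As $\cR$ is bounded, interpolation yields $\|\cR\|\le Cq^{3/2}$.

\underline{Step 4.} We improve (\ref{boot}).

By Step 3 and (\ref{hol}), $u\le2\ell^{-2}F(x/\ell)$ for $|x|\le L\ell$ if $t_0$ is large. For $|x|\ge L\ell$, (\ref{bar}) gives
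\[
 (\partial_t-\cL)(\ell^2h_4+q^2h_1)\ge\Big(\frac{c_0}{|x|^2}-\alpha\Big)\ell^2h_4+\frac{c_0}{2|x|^2}q^2h_1>0,
\]
because the first term is negative only for $|x|^2>c_0/\alpha$, and $\ell/q$ is small. Since $u=u_*$ at time $t_0$, (\ref{ustar}) and the maximum principle show that $u\le C(F,\Omega)(\ell^2h_4+q^2h_1)$ in this region. This is (\ref{boot}) with a constant $A_1(F,\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
By (\ref{past}),
\[
 \omega(t)=S(t-t_0)\omega(t_0)+\frac1\tau\int_{t_0}^tS(t-s)(\cK\omega+\cR)\,ds
 =\widetilde S(t-t_0)\omega(t_0)+\frac1\tau\int_{t_0}^t\widetilde S(t-s)\cR\,ds.
\]
Thus $z:=P\omega$ solves $z'=\mathcal Az+P\cR/\tau$. Choose a Euclidean norm on $PX$ with $\langle\mathcal Az,z\rangle\ge-\frac\kappa2|z|^2$. Fix a small $\eps>0$, and then a large $t_0$. By (\ref{om0}), each $z_0$ in the ball $\{|z_0|\le\eps q(t_0)\}$ equals $z(t_0)$ for exactly one $\psi\in X_0$, and $\|\psi\|+\|\omega(t_0)\|\le C\eps q(t_0)$.

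As long as $|z|\le\eps q$ and $\|\omega\|\le q$, Lemma \ref{Lnon} and (\ref{split}) give
\[
 \|\omega\|\le C\eps q+Cq^{3/2}\le\tfrac12q.
\]
So $\|\omega\|\le q$ persists as long as $|z|\le\eps q$. At the first time $T(z_0)$ at which $|z|=\eps q$, we have
\[
 \Big(\frac{|z|}q\Big)'\ge\frac{\kappa\eps}2-Cq^{1/2}>0.
\]
Suppose that $T(z_0)$ is finite for every $z_0$. By this transversality and continuous dependence on the data, $T$ is continuous. Then $z_0\mapsto z(T)q(t_0)/q(T)$ is a retraction of the ball onto its boundary, which is impossible.

Hence some solution satisfies $\|\omega\|\le q$ for all $t\ge t_0$. For this solution $\|\hat u-F\|_{L^1(\HH)}\to0$, and (\ref{hol}) gives the uniform convergence claimed. Shifting $t_0$ to $0$ completes the proof.
\end{proof}

\section{Quadratic growth for $m=4\pi\delta$. Proof of Theorem \ref{T3}(ii)}
\subsection{A gradient inequality}

Let $\Omega=B_1\subset\mathbb C$. Replacing $(u,\tau)$ by $(u/\delta,\tau/\delta)$, we may assume that $\delta=1$ and $m=4\pi$. Let $e^\phi:=4(1+|x|^2)^{-2}$. Then $e^\phi|dx|^2$ is the metric of a hemisphere, and $d\sigma:=\frac1{2\pi}e^\phi dx$ is a probability measure. The first Neumann eigenvalues of the hemisphere are $0,2,6$, and the eigenspace for $2$ is spanned by $Y_i:=2x_i/(1+|x|^2)$, $i=1,2$.

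For $a\in B_1$ put
\[
 \chi_a(x):=\frac{x+a}{1+\bar ax},\qquad\ell:=1-|a|^2,\qquad d:=1-|\chi_a|^2=(1-|x|^2)|\chi_a'|=\ell\,\frac{1-|x|^2}{|1+\bar ax|^2}.
\]
With $v\in W^{1,2}(\Omega)$ of mean zero we associate
\[
 f:=(v-|x|^2)\circ\chi_a+\ln|\chi_a'|^2-\phi+{\rm const},\qquad\int f\,d\sigma=0.
\]
There is an absolute constant $J_*$ such that
\begin{equation}\label{J}
 J(v):=\frac12\|\nabla v\|_2^2-4\pi\ln\io e^v-J_*=\frac12\|\nabla f\|_2^2-4\pi\ln\int e^{f-d}d\sigma.
\end{equation}
For $a=0$ this follows from $-\Delta\phi=2e^\phi$ and $\partial_\nu\phi=-2$. For general $a$ it then follows from the conformal invariance of Onofri's functional $\frac12\|\nabla f\|_2^2+4\pi\int f\,d\sigma$ (see \cite{CY}).

Given $v$, Hersch's balancing argument \cite{He} provides $a\in B_1$ with
\begin{equation}\label{bal}
 \int e^fY_i\,d\sigma=0\qquad(i=1,2).
\end{equation}
The improved Onofri inequality of Chang and Yang \cite{CY}, applied to the even extension of $f$ to the sphere, states that under (\ref{bal})
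\begin{equation}\label{CYi}
 4\pi\ln\int e^fd\sigma\le\frac\theta2\|\nabla f\|_2^2
\end{equation}
with an absolute constant $\theta<1$.

\begin{lem}\label{Lloj}
There is $\eps_0>0$ such that if $J(v)\le\eps_0$ and $a$ satisfies (\ref{bal}), then
\[
 c\big(\|\nabla f\|_2^2+\ell\big)\le J(v)\le C\|J'(v)\|_*.
\]
Here $\|\cdot\|_*$ is the norm dual to $\|\nabla\cdot\|_2$ on functions of mean zero.
\end{lem}

\begin{proof}
Let $N:=\|\nabla f\|_2$, and rotate so that $a\in[0,1)$. Then $\frac14(1-|x|^2)\le d/\ell\le8/|1+x|$. By (\ref{J}) and (\ref{CYi}),
\[
 J(v)\ge\frac{1-\theta}2N^2+4\pi\frac{\int e^f(1-e^{-d})\,d\sigma}{\int e^fd\sigma}.
\]
So $N$ is small, and by Trudinger's inequality $e^{|f|}$ is bounded in every $L^r$ with $r<\infty$. The lower bound for $J(v)$ follows. Jensen's inequality gives $J(v)\le\frac12N^2+C\ell$.

If $\int\varphi\,d\sigma=0$, differentiation of (\ref{J}) yields
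\begin{equation}\label{test}
 \Big|\io\nabla f\cdot\nabla\varphi-4\pi\frac{\int e^{f-d}\varphi\,d\sigma}{\int e^{f-d}d\sigma}\Big|\le\|J'(v)\|_*\|\nabla\varphi\|_2.
\end{equation}
By (\ref{bal}), $\int fY_i\,d\sigma=O(N^2)$. Since the next eigenvalue is $6$, it follows that $4\pi\int f^2d\sigma\le\frac13N^2+O(N^4)$. Taking $\varphi=f$, we get $\frac23N^2\le N\|J'(v)\|_*+O(N^3+\ell N)$, and thus
\[
 N\le C\|J'(v)\|_*+C\ell.
\]
Next take $\varphi=Y_1$. The first term in (\ref{test}) equals $4\pi\int fY_1\,d\sigma=O(N^2)$. As $N,\ell\to0$, (\ref{bal}) and dominated convergence in $L^{3/2}$ give
\[
 \frac1\ell\int e^{f-d}Y_1\,d\sigma=-\int e^f\,\frac{1-e^{-d}}\ell\,Y_1\,d\sigma\to-\int\frac{1-|x|^2}{|1+x|^2}\,Y_1\,d\sigma.
\]
Reflection in $x_1=0$ shows that this limit is positive. Hence $\ell\le C\|J'(v)\|_*+CN^2$. For small $\eps_0$, the two estimates imply $N+\ell\le C\|J'(v)\|_*$.
\end{proof}

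\subsection{Decay of the energy}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
We have $J'(v)=w-u_*$. By (\ref{ent}), the energy $E:=H+J(v)$ therefore satisfies
\[
 E'=-\cD,\qquad\cD:=I+\tau\|\nabla v_t\|_2^2.
\]
Take $w_0:=2e^{\phi\circ\chi_a^{-1}}|(\chi_a^{-1})'|^2$ with $|a|$ close to $1$, and $u_0:=u_*(\cdot,0)$. Then initially $f=0$ and $H=0$, so $E(0)\le C(1-|a|^2)$ is as small as we wish.

For each $t$ choose $a$ as in (\ref{bal}); no regularity in $t$ is needed. By Lemma \ref{Lloj}, $H+\|\nabla f\|_2^2+\ell\le CE$. The pull-back of $u_*$ is
\[
 \tilde u_*:=(u_*\circ\chi_a)|\chi_a'|^2=\frac{2e^{f-d+\phi}}{\int e^{f-d}d\sigma}.
\]
Thus the set $\chi_a(B_{1/2})$, of area at most $C\ell^2$, carries $u_*$-mass at least $c$. The same holds for $u$, since $\|u-u_*\|_1\le C\sqrt H$ by Pinsker's inequality. Hence
\begin{equation}\label{ell}
 \|u\|_\infty\ge c\ell^{-2}\ge cE^{-2}.
\end{equation}
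It remains to prove that $E\le C/t$ for large $t$.

By Lemma \ref{Lup}, $\|u\|_\infty+\|w\|_\infty\le Ct^2$. So $\ell\ge c/t$ by (\ref{ell}), and $\|\nabla v\|_\infty\le Ct$ and $\|v\|_\infty\le C\ln t$ by (\ref{green}). In particular $\|\nabla f\|_\infty\le Ct^2$. Since $\io e^{r|f|}$ is bounded for each $r$, this forces $\|f\|_\infty=o(\ln t)$. Thus $\tilde u_*$ and $1/\tilde u_*$ are bounded by $t^{o(1)}$.

The function $\tilde g:=g\circ\chi_a$ and its mean $\gamma$ over $\Omega$ therefore satisfy
\[
 \io|\chi_a'|^{-2}|\nabla\tilde g|^2\le t^{o(1)}I,\qquad\gamma\le t^{o(1)}.
\]
We use the Sobolev inequality and the weighted Poincar\'e inequality of \cite{BS}, in the forms
\[
 \|\tilde g-\gamma\|_2\le C\io|\nabla\tilde g|,\qquad\|\tilde g-\gamma\|_1\le C\io(1-|x|^2)|\nabla\tilde g|.
\]
Since $\io|\chi_a'|^2=\pi$ and $\io d^2\le C\ell$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{L1}
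 \|u-u_*\|_1\le2\|u-\gamma^2u_*\|_1\le t^{o(1)}\big(\|\tilde g-\gamma\|_2^2+\|\tilde g-\gamma\|_1\big)\le t^{o(1)}\big(\cD+\sqrt{E\cD}\big).
\end{equation}
The functions $u$, $u_*$ and $u/u_*$ are bounded by powers of $t$. By (\ref{green}) and the inequality $s\ln s\le(s-1)(1+\ln s)$ for $s\ge1$,
\[
 H+\|u-u_*\|_*\le C\ln t\,\big(\|u-u_*\|_1+t^{-2}\big).
\]
Moreover $\|J'(v)\|_*\le\tau\|\nabla v_t\|_2+\|u-u_*\|_*$. Combining these estimates with Lemma \ref{Lloj}, (\ref{L1}) and Young's inequality, we find $c_1>0$ and $t_1\ge4c_1^2$ such that
\[
 E\le c_1\Big(\sqrt{\cD}+\sqrt t\,\cD+\frac1t\Big)\qquad\mbox{for all }t\ge t_1.
\]
Choose $K>t_1E(t_1)$ with $\frac K2>c_1(\sqrt K+1)$. At a first time $t>t_1$ with $E=K/t$, we would have $\cD=-E'\le K/t^2$, and hence $K\le c_1\sqrt K+\frac K2+c_1$. This is false. So $E\le K/t$ for all $t\ge t_1$, and (\ref{ell}) completes the proof.
\end{proof}

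\end{document}
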